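\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}
\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}\def\y{\mathfrak{y}}\def\z{\mathfrak{z}}
\def\cc{\mathfrak{c}}\def\bb{\mathfrak{b}}\def\n{\mathfrak{n}}\def\e{\mathbf{e}}
\def\ts{\textstyle}

\begin{document}
\title{\sc The exact growth of the fourth Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{center}{\sc Abstract}\end{center}
\begin{quote}
Combining re-scaling with averaging, we determine the growth of every solution to Kecker's Hamiltonian system (\ref{sys}), and hence of every fourth Painlev\'e transcendent. Either $T(r,p)\sim k\kappa r^4$, with an absolute constant $\kappa$ and $k\in\{1,2,3,4\}$, or else $T(r,p)=O(r^2)$; all cases occur. This solves a problem of Steinmetz. We also find the asymptotics of $m(r,1/w)$, and extend his determination of the deficient transcendents from Nevanlinna to Valiron deficiency.
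\end{quote}}

\section{Introduction}

Kecker's system \cite{Ke}
\begin{equation}\label{sys}
p'=-q^2-zp-\alpha,\quad q'=p^2+zq+\beta
\end{equation}
has the Hamiltonian $H=\frac13(p^3+q^3)+zpq+\beta p+\alpha q$, and its solutions are meromorphic in the plane. With $\gamma=\alpha-\beta+1$, the function $w=p+q-z$ satisfies $w'=(p-q)w-\gamma$ and
\begin{equation}\label{weq}
2ww''=w'^2-w^4-4zw^3-(2\alpha+2\beta+3z^2)w^2-\gamma^2.
\end{equation}
Conversely, every solution $w\not\equiv0$ to (\ref{weq}) arises in this way, with $p-q=(w'+\gamma)/w$. The substitution $y(z)=-\frac12b^3w(bz)$, $b^4=-\frac43$, turns (\ref{weq}) into Painlev\'e's fourth equation
\begin{equation}\label{PIV}
2yy''=y'^2+3y^4+8zy^3+4(z^2-\hat\alpha)y^2+2\hat\beta,
\end{equation}
where $\hat\alpha=\frac12b^2(\alpha+\beta)$ and $\hat\beta=-\frac29\gamma^2$.

The characteristic of a transcendental solution lies between constant multiples of $r^2$ and $r^4$ \cite{HL,Sh1,Sh2,St0}. Steinmetz \cite{St} classified the solutions with $T(r,p)=O(r^2)$, deduced for which solutions the deficiency $\delta(0,w)$ is positive, and asked whether always $T(r,p)\asymp r^2$ or $T(r,p)\asymp r^4$. We prove more than this (Theorems \ref{MAIN} and \ref{ALL}): as $(\alpha,\beta)$ and the solution vary,
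$$\lim_{r\to\infty}\frac{T(r,p)}{r^4}\quad\text{always exists and takes exactly the values}\quad 0,\ \kappa,\ 2\kappa,\ 3\kappa,\ 4\kappa,$$
and the value $0$ forces $T(r,p)=O(r^2)$. The constant $\kappa$ is given by (\ref{kappa}).

That the \emph{order} of a fourth transcendent is $2$ or $4$ is asserted in a conference abstract by Hinkkanen \cite{Hi}, and is obtained under hypotheses on a first integral in Sriponpaew's thesis \cite{Sr}. We know of no published proof in general; the dichotomy is also discussed in \cite[Section 7]{St2}. Kapaev \cite{Ka} announced elliptic and truncated asymptotics in terms of monodromy data. Shimomura \cite{Sh3} proved the elliptic ones, in half-strips and under non-vanishing conditions on the Stokes multipliers. Our results need no such conditions, and the proofs do not use monodromy.

The re-scaling framework is that of \cite{St}. Averaging goes back to Boutroux, and modulation equations for the Painlev\'e equations are well known, see \cite{JL,Ve}. Boutroux curves were obtained by minimising a functional in \cite{EO} and by gradient flows in \cite{Be}. Here we show that every solution obeys the modulation equation in the limit and that this equation is a gradient system. We then control the two degenerate levels, at which averaging breaks down.

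\section{Notation and simple properties}

Let $\Lambda$ be the set of poles of a solution $(p,q)$, and write $H(z)=H(z,p(z),q(z))$. We use the following facts from \cite[Sections 2--4]{St}; (b) rests on \cite{Sh1,St0}.
\begin{itemize}
\item[(a)] $p$ and $q$ have the same poles. They are simple, with residues $\varrho$ and $-\bar\varrho$, $\varrho^3=1$, which splits $\Lambda$ into three sets $\Lambda^\varrho$. Moreover $H'=pq$, and $g=\exp\int H\,dz$ is entire, with simple zeros exactly on $\Lambda$.
\item[(b)] For small $\delta>0$ the discs $|z-\lambda|<\delta/|\lambda|$, $0\ne\lambda\in\Lambda$, are disjoint, and $|p|+|q|=O(|z|)$ as $z\to\infty$ outside them.
\item[(c)] $m(r,p)+m(r,q)=O(\log r)$ and $n(r,\Lambda^\varrho)=\frac13n(r,\Lambda)+O(r^2)$.
\end{itemize}
By (b) and the Maximum Principle, $g$ has order at most four.

\subsection{Boutroux's variable}
We use $t=z^2/2$ as a local coordinate on $|z|>r_0$, and set
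$$u=p/z,\quad v=q/z,\quad G=H/z,\quad E=H/z^3=G/2t,\quad K(u,v)=\ts\frac13(u^3+v^3)+uv.$$
Then
\begin{equation}\label{tsys}
\frac{du}{dt}=-v^2-u-\frac{u+\alpha}{2t},\qquad \frac{dv}{dt}=u^2+v+\frac{\beta-v}{2t},
\end{equation}
\begin{equation}\label{Geq}
\frac{dG}{dt}=uv-E,\qquad E=K(u,v)+\frac{\beta u+\alpha v}{2t}.
\end{equation}
From now on distances, discs and poles $\lambda$ refer to $t$, unless $z$ is mentioned, while $z=re^{i\theta}$. The ray $\arg z=\theta$ is $t=\sigma\e$, $\sigma>0$, with $\e=e^{2i\theta}$.

By (b) we can fix $\delta>0$ such that the poles are more than $4\delta$ apart and $u,v,E,dG/dt$ are bounded outside the discs $|t-\lambda|<\delta$. By the Maximum Principle, $u-\varrho/(t-\lambda)$, $v+\bar\varrho/(t-\lambda)$ and the derivative of $G-1/(t-\lambda)$ are uniformly bounded on these discs. Decreasing $\delta$, we may assume $|u|>2$ on them. Put
\begin{equation}\label{reg}
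\hat G=G-\frac1{t-\lambda}+\frac{\overline{t-\lambda}}{\delta^2}\ \text{ on }|t-\lambda|<\delta,\qquad \hat G=G\ \text{ elsewhere}.
\end{equation}
Then $\hat G$ is Lipschitz with respect to $t$. Hence $\hat E=\hat G/2t$ is bounded, and is Lipschitz with respect to $(\log r,\theta)$.

\section{Rescaling}

\subsection{Limit functions}\label{LIM}
By the preceding bounds, every sequence $t_n\to\infty$ has a subsequence along which $\hat E(t_n)\to c$ and $(u,v)(t_n+\z)\to(\p,\q)(\z)$, locally uniformly away from the poles of the limit. These poles are exactly the limits of the translated poles (compare \cite[Theorem 1]{St}). We call $c$ the \emph{level} of the limit. We have
$$\p'=-\q^2-\p,\quad \q'=\p^2+\q,\quad K(\p,\q)=c.$$
The product $\y=\p\q$ satisfies
\begin{equation}\label{yeq}
\p^3+\q^3=3(c-\y),\quad \p^3-\q^3=\y',\quad \y'^2=P(\y):=9(c-\y)^2-4\y^3.
\end{equation}
Let $Z$ be a primitive of $\y-c$, and form $\hat Z$ as in (\ref{reg}). By (\ref{Geq}),
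\begin{equation}\label{Glim}
\hat G(t_n+\z)-\hat G(t_n)\to\hat Z(\z)-\hat Z(0)\quad\text{locally uniformly on }\C.
\end{equation}
The constant limits are the \emph{stationary points}: $(0,0)$ at level $0$, and $(-\varrho,-\bar\varrho)$, $\varrho^3=1$, at level $\frac13$. All other limits have $\y=\frac34-\wp(\z-\z_0)$, with invariants
$$g_2=\ts\frac{27}4-18c,\quad g_3=-\frac{27}8+\frac{27}2c-9c^2,\quad g_2^3-27g_3^2=729c^3(1-3c).$$
For $c\ne0,\frac13$ the poles therefore form a translate of the period lattice $\Gamma_c$. At a \emph{degenerate} level $c_0\in\{0,\frac13\}$, the non-constant limits satisfy
\begin{equation}\label{trig}
\y=3c_0-\frac{(\pi/\varpi)^2}{\sin^2\frac\pi\varpi(\z-\z_0)},\qquad Z=2c_0\z+\frac\pi\varpi\cot\frac\pi\varpi(\z-\z_0)+{\rm const},
\end{equation}
with $\varpi=2\pi i/3$ for $c_0=0$ and $\varpi=2\pi/\sqrt3$ for $c_0=\frac13$.

\subsection{Periods}
For $c\ne0,\frac13$ let $\omega_1,\omega_2$ be a basis of $\Gamma_c$ with area $S(c)=\Im(\bar\omega_1\omega_2)>0$. Let $\eta_j$ be the increment of Weierstrass' $\zeta$-function along $\omega_j$, and put
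$$J_j=\frac12\int_{\z}^{\z+\omega_j}(3c-\y)\,d\z=\Big(\frac{3c}2-\frac38\Big)\omega_j-\frac{\eta_j}2.$$
The identity $\partial_c\frac{3c-\y}{2\sqrt P}=\frac1{\sqrt P}-\partial_\y\frac{\y}{\sqrt P}$ and Legendre's relation give
\begin{equation}\label{Leg}
dJ_j/dc=\omega_j,\qquad J_1\omega_2-J_2\omega_1=-\pi i.
\end{equation}
Let $L_c:\C\to\C$ be the \emph{real}-linear map with $L_c(\omega_j)=J_j$, and put
$$M_c(\z)=2c\z-2L_c(\z).$$
Then $Z-M_c$ is $\Gamma_c$-periodic. The functions
$$\Phi(c)=\Im(\bar J_1J_2),\qquad \Psi_\theta(c)=\Phi(c)-\pi\Re(\e^2c)$$
do not depend on the basis. Writing $L_c(\z)=A\z+B\bar\z$, we obtain from (\ref{Leg})
$$B=-\frac\pi{2S},\qquad SA=\frac{\bar\omega_1J_2-\bar\omega_2J_1}{2i}=\frac{\partial\Phi}{\partial\bar c}.$$
Thus the \emph{modulation equation}
\begin{equation}\label{mod}
\frac{dc}{ds}=-\frac{L_c(\e)}{\e}=-\frac1{S(c)}\frac{\partial\Psi_\theta}{\partial\bar c}
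\end{equation}
is a gradient system. Along its solutions, $d\Psi_\theta/ds=-\frac2S|\partial\Psi_\theta/\partial\bar c|^2$.

\subsection{The Boutroux equations}
Existence and uniqueness for the Boutroux equations of (\ref{PIV}) are known \cite{Ka,Sh3}. We need the following variational form.

\begin{prop}\label{BOU}
$\Psi_\theta$ extends to a $C^1$-function on $\C$ with exactly one critical point $\bb(\theta)$. The function $\bb$ is continuous, with $\bb(\theta+\frac\pi2)=\bb(\theta)$ and $\bb(-\theta)=\overline{\bb(\theta)}$. It takes the value $c_0\in\{0,\frac13\}$ if and only if $\e/\varpi$ is real; that is, $\bb=\frac13$ exactly for $\theta\equiv0$, and $\bb=0$ exactly for $\theta\equiv\frac\pi4$ {\rm mod} $\frac\pi2$. For all other $\theta$, $\bb(\theta)$ is the solution to
$$\Re(\e J_1)=\Re(\e J_2)=0.$$
\end{prop}

\begin{proof}
We show that $\Psi_\theta$ is coercive and that every critical point is a strict local minimum.

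Away from $0$ and $\frac13$, the functions $\xi_j=\Re(\e J_j)$ are local real coordinates, since $\omega_1,\omega_2$ are independent over the reals. Writing $\e$ as a real combination of $\omega_1,\omega_2$ and using (\ref{Leg}), we see that $\e J_j-\omega_jL_c(\e)$ is purely imaginary. Hence $\xi_j=\Re(\omega_jL_c(\e))$. So the critical points are given by $\xi_1=\xi_2=0$, and (\ref{mod}) reads $d\xi_j/ds=-\xi_j$. All points near a critical point flow into it, with $\Psi_\theta$ strictly decreasing. It is therefore a strict local minimum.

At $c_0\in\{0,\frac13\}$ we have $g_2g_3\ne0$. By the classical expansions in the nome, the basis can be chosen so that $\omega_1$, $\eta_1$ and $\exp(2\pi i\omega_2/\omega_1)$ are holomorphic at $c_0$. The last function has a zero there, of some order $m\ge1$, while $\omega_1(c_0)=\varpi$ and $\eta_1(c_0)=\pi^2/3\varpi$. This gives $J_1(c_0)=0$ in both cases. By (\ref{Leg}),
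$$\Phi=|J_1|^2\,\Im(\omega_2/\omega_1)+\pi\Re(J_1/\bar\omega_1).$$
Hence $\Phi$ is $C^1$ at $c_0$, and
$$\Phi=\pi\Re\Big(\frac{\varpi}{\bar\varpi}(c-c_0)\Big)+\frac{m|\varpi|^2}{2\pi}|c-c_0|^2\log\frac1{|c-c_0|}+O(|c-c_0|^2).$$
So $c_0$ is critical for $\Psi_\theta$ if and only if $\e^2=\varpi/\bar\varpi$, and it is then a strict local minimum.

As $c\to\infty$, the lattice $c^{1/3}\Gamma_c$ tends to the lattice with invariants $(0,-9)$. For a reduced basis, $J_j=\frac32c\,\omega_j+O(|c|^{1/3})$, and so $\Phi\asymp|c|^{4/3}$. Thus $\Psi_\theta\to+\infty$, uniformly in $\theta$.

By Courant's mountain pass theorem \cite[Theorem II.1.1]{Str}, a coercive $C^1$-function on the plane with two strict local minima has a critical point which is not a local minimum. Hence the global minimum is the only critical point. Its uniqueness yields continuity and, since $\Phi(\bar c)=\Phi(c)$, the symmetries.
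\end{proof}

Setting $1/S=0$ at $c=0,\frac13$ makes $1/S$ continuous on $\C$. We define
\begin{equation}\label{kappa}
\kappa=\frac18\int_0^{\pi/4}\frac{d\theta}{S(\bb(\theta))}\in(0,\infty).
\end{equation}

\section{The cluster set}

\subsection{Averaging}
Fix $\theta$ and put $\varphi(s)=\hat E(e^s\e)$ on the ray $\arg z=\theta$. This function is bounded and Lipschitz. Hence every sequence of translates $\varphi(s_n+s)$, $s_n\to\infty$, has a locally uniformly convergent subsequence.

\begin{prop}\label{AVE}
Every limit $\chi$ of such translates solves (\ref{mod}) on the open set where $\chi\ne0,\frac13$.
\end{prop}

\begin{proof}
Put $T_n=e^{s_n}$ and $c(x)=\chi(\log x)$. Let $I=[x_1,x_2]\subset(0,\infty)$ be an interval on which $c(x)\ne0,\frac13$. For limit functions with level $c\in c(I)$, the functions $\hat Z-M_c$ are periodic and uniformly Lipschitz, and the lattices have fundamental cells of bounded diameter. So their oscillation is bounded by a constant $C_0$.

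Fix $R>0$. For large $n$ and all $x\in I$ we have
$$\big|\hat G((T_nx+R)\e)-\hat G(T_nx\e)-R\,M_{c(x)}(\e)\big|\le C_0+1,$$
since re-scaling along points which violate this inequality would contradict (\ref{Glim}). We sum over the points $x=x_1+\nu R/T_n$ in $I$ and divide by $T_n$. Since $\hat G(T_nx\e)/T_n\to2x\e\,c(x)$ uniformly, we obtain
$$\Big|2\e\big(x_2c(x_2)-x_1c(x_1)\big)-\int_IM_{c(x)}(\e)\,dx\Big|\le\frac{(C_0+1)(x_2-x_1)}R.$$
Letting $R\to\infty$ gives $(xc)'=c-L_c(\e)/\e$, which is (\ref{mod}).
\end{proof}

\subsection{Radial limits}
We consider the two kinds of \emph{quadrants}
$$\Sigma_\nu:\ |\theta-\nu\ts\frac\pi2|<\frac\pi4,\qquad Q_\nu:\ \nu\frac\pi2<\theta<(\nu+1)\frac\pi2\qquad(0\le\nu\le3).$$
Each consists of two of the \emph{octants} $\nu\frac\pi4<\theta<(\nu+1)\frac\pi4$ and the ray between them.

\begin{theo}\label{RAD}
For every solution, $\hat E(z)$ tends to a limit $\cc(\theta)$ as $r\to\infty$, uniformly in $\theta$. Call $\Sigma_\nu$ \emph{truncated} if $\cc\equiv0$ on it, and $Q_\nu$ \emph{truncated} if $\cc\equiv\frac13$ on it. The truncated quadrants are disjoint. If their number is $4-k$, then $\cc=\bb$ on the remaining $2k$ octants.
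\end{theo}

\begin{proof}
Fix $\theta$ and put $X=\{0,\frac13,\bb(\theta)\}$. By Propositions \ref{BOU} and \ref{AVE}, for every limit $\chi$ the function $\Psi_\theta(\chi(s))$ has a negative derivative wherever $\chi(s)\notin X$.

Suppose that $\Psi_\theta(\varphi(s))$ does not converge. Then it passes infinitely often upwards through some interval $[l,l']$, $l<l'$, which is disjoint from $\Psi_\theta(X)$. It is Lipschitz, so the duration of these passages is bounded below. Translating to their starting points gives a limit $\chi$ with $\Psi_\theta(\chi(0))=l$ and $\Psi_\theta(\chi(s))\ge l$ for small $s>0$. This is impossible, as $\chi(0)\notin X$.

Thus $\Psi_\theta(\chi)$ is constant for every limit $\chi$, and so $\chi(0)\in X$. The cluster set of $\varphi$ is connected and contained in the finite set $X$, hence is a single point $\cc(\theta)$. Since $\hat E$ is Lipschitz in $\theta$, the convergence is uniform and $\cc$ is continuous.

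On an octant the three functions $0$, $\frac13$ and $\bb$ take distinct values, so $\cc$ agrees with one of them throughout. Suppose that $\cc\equiv0$ on an octant. On its edge $\theta\equiv0$ mod $\frac\pi2$ we have $\cc=0$ and $\bb=\frac13$. By continuity, $\cc\equiv0$ on the octant beyond this edge as well, and the two octants form a truncated $\Sigma_\nu$. In the same way, an octant with $\cc\equiv\frac13$ lies in a truncated $Q_\nu$. Disjointness is clear.
\end{proof}

From now on $k=k(p,q)\in\{0,1,2,3,4\}$ is the integer in Theorem \ref{RAD}.

\section{Value distribution}

\begin{theo}\label{COUNT}
The number of poles in $|z|\le r$, $\theta_1\le\arg z<\theta_2$ is
$$\frac{r^4}4\int_{\theta_1}^{\theta_2}\frac{d\theta}{S(\cc(\theta))}+o(r^4).$$
In particular, $T(r,p)$ and $T(r,q)$ are both equal to $k\kappa r^4+o(r^4)$.
\end{theo}

\begin{proof}
For $R\ge1$ let $\mathcal N_R(t)$ be the number of poles within distance $R$ of $t$, divided by $\pi R^2$. It is bounded, uniformly in $R$. Along the ray $\arg z=\theta$ all limit functions have level $\cc(\theta)$. Their poles form a translate of $\Gamma_{\cc(\theta)}$, or else a translate of $\varpi\Z$ or the empty set. Hence
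$$\epsilon_R(\theta)=\limsup_{r\to\infty}\big|\mathcal N_R-1/S(\cc(\theta))\big|$$
is uniformly bounded, and tends to $0$ as $R\to\infty$ for every $\theta$.

The area element of $t$ is $r^3\,dr\,d\theta$. For fixed $R$, the integral of $\mathcal N_R$ over the sector differs from the number of poles in it by $O(r^2)$, because the boundary has length $O(r^2)$. By Fatou's lemma, the error in the asserted formula is at most $(\frac14\int\epsilon_R\,d\theta+o(1))r^4$. Now let $R\to\infty$.

By the symmetries of $\bb$, each of the $2k$ octants with $\cc=\bb$ contributes $2\kappa r^4$. Thus $n(r,\Lambda)=4k\kappa r^4+o(r^4)$, and the last assertion follows from (c).
\end{proof}

\section{Pole-free sectors}

\subsection{Asymptotics on a ray}
So far we only know that a truncated quadrant contains $o(r^4)$ poles. The next result is the key to the dichotomy.

\begin{prop}\label{RAY}
Suppose that $\cc(\theta)=c_0\in\{0,\frac13\}$ and that $\e/\varpi$ is not real. Then $(u,v)$ tends to a stationary point $(u_*,v_*)$ along the ray $\arg z=\theta$, and on this ray
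$$H(z)=c_0z^3+D_*z+o(|z|),\qquad D_*=\beta u_*+\alpha v_*.$$
\end{prop}

\begin{proof}
On $t=\sigma\e$ put $D(\sigma)=\hat G-2c_0t$. Let $d(\sigma)\in[0,\infty]$ be the distance from $(u,v)$ to the stationary points of level $c_0$. Where $d$ is small we have $|u|<2$, hence $\hat G=G$, and (\ref{Geq}) gives
\begin{equation}\label{Deq}
D'=\e\Big(uv-3c_0-\frac D{2t}\Big),\qquad D=2t\,(K(u,v)-c_0)+\beta u+\alpha v.
\end{equation}
Throughout, $\sigma$ is large and $\varepsilon$ is small. The constants $C$ depend on neither.

\smallskip\emph{Step 1: passing a stationary point.}
Let $I=[a,a']$ be an interval on which $d\le\varepsilon$. The nearest stationary point $(u_*,v_*)$ is the same throughout $I$. With respect to $\sigma$, the linearisation there has eigenvalues $\pm\e$ if $c_0=0$, and $\pm i\sqrt3\,\e$ if $c_0=\frac13$. By hypothesis these are $\pm\mu$ with $\Re\mu>0$. In suitable linear coordinates centred at $(u_*,v_*)$, (\ref{tsys}) becomes
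\begin{equation}\label{saddle}
x_1'=-\mu x_1+O(d^2+1/\sigma),\qquad x_2'=\mu x_2+O(d^2+1/\sigma).
\end{equation}
Since $(u_*,v_*)$ is a critical point of $K$ and $u_*v_*=3c_0$, (\ref{Deq}) yields
\begin{equation}\label{Dest}
|D-D_*|\le C(\sigma d^2+d),\qquad |D'|\le C(d+1/\sigma).
\end{equation}

Call $\sigma$ \emph{deep} if $d(\sigma)\le\sigma^{-3/4}$. At deep points, $D=D_*+O(\sigma^{-1/2})$. At all other points of $I$, the function $f=|x_2|^2-|x_1|^2$ satisfies
\begin{equation}\label{cone}
f'\ge d^2/C,\qquad |f|\le Cd^2,\qquad |D'|\le Cd.
\end{equation}
On a sub-interval without deep interior points, $f$ increases, and so
$$\int|D'|\,d\sigma\le C\int\frac{df}{d}\le C\int\frac{df}{\sqrt{|f|}}\le C\varepsilon.$$
If $I$ contains a deep point, then every point of $I$ is deep or is joined to a deep point by such a sub-interval. In either case
\begin{equation}\label{osc}
\mathop{\rm osc}_I D\le C\varepsilon+Ca^{-1/2},
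\end{equation}
whatever the length of $I$.

Suppose in addition that $|D|\ge N$ on $I$, where $N$ exceeds a suitable constant. Then $I$ has no deep points, and $d^2\ge N/(Ca')$ by (\ref{Dest}). Hence $f'\ge(|f|+N/a')/C$, and integration gives
\begin{equation}\label{len}
a'-a\le C\log(2+a'/N).
\end{equation}

\smallskip\emph{Step 2: crossing a string of poles.}
Suppose that $d$ does not tend to $0$. Put $j=-(2\pi i/\varpi)\,{\rm sign}\,\Im(\e/\varpi)$. Fix $\varepsilon<\limsup d$ so small that $C\varepsilon<|j|/10$ in (\ref{osc}). The set $Y=\{\sigma:d(\sigma)\ge\varepsilon\}$ is closed and unbounded.

Re-scaling along $Y$ gives non-constant limits of level $c_0$, hence of the form (\ref{trig}). By (\ref{yeq}), the distance from $(\p,\q)$ to the stationary points of level $c_0$ tends to $0$ as $|\Im((\z-\z_0)/\varpi)|\to\infty$, uniformly for all these limits. At $\z=0$ this distance is at least $\varepsilon$, so $\z_0$ may be taken in a fixed disc. As $\e/\varpi$ is not real, there is one $R$ such that, for all these limits:
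\begin{itemize}
\item the distance is less than $\varepsilon/2$ at $\z=\sigma\e$ whenever $|\sigma|\ge R$;
\item the increment of the cotangent term in (\ref{trig}) from $-R\e$ to $R\e$ differs from $j$ by less than $|j|/10$.
\end{itemize}

Choose $a_1\in Y$ large, and let $a_{n+1}$ be the first point of $Y$ beyond $a_n+R$. The first property shows that $a_{n+1}-a_n\to\infty$. We have $d<\varepsilon$ on $I_n=[a_n+R,a_{n+1}-R]$. The second property, (\ref{Glim}) and (\ref{osc}) give
$$|D(a_{n+1}+R)-D(a_n+R)-j|\le|j|/4$$
for large $n$. Consequently $|D|\ge n|j|/2$ on $I_n$ for large $n$.

Put $A_n=a_n/n$. Then $A_n\to\infty$, because $a_{n+1}-a_n\to\infty$. On the other hand, (\ref{len}) gives $a_{n+1}-a_n=O(\log A_{n+1})$, so that
$$n(A_{n+1}-A_n)=a_{n+1}-a_n-A_{n+1}<0$$
for large $n$. This contradiction proves $d\to0$.

\smallskip\emph{Step 3: the Hamiltonian.}
Now $(u,v)$ tends to one stationary point, and $D$ converges by (\ref{osc}). Suppose that there are no large deep points. Then, by (\ref{cone}), $f$ increases to $0$ and $f'\ge|f|/C$, so $f$ decays exponentially. But also $-f(\sigma)\ge C^{-1}\int_\sigma^\infty s^{-3/2}\,ds$, which is absurd. Hence there are arbitrarily large deep points, and $D\to D_*$.
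\end{proof}

\subsection{Truncated quadrants}
\begin{theo}\label{FREE}
Every closed sub-sector of a truncated quadrant contains only finitely many poles, and $(p/z,q/z)$ tends to one and the same stationary point on all of these sub-sectors.
\end{theo}

\begin{proof}
With a suitable sign, $x_1+ix_2=\pm t/\varpi$ maps the quadrant onto the half-plane $x_2>0$. Consider the sector $|x_1|\le Ax_2$, $A\ge1$. By (\ref{trig}), every pole $\lambda$ of large modulus in it has neighbouring poles $\lambda\pm\varpi+o(1)$; we may assume that the error is below $|\varpi|/4A$.

Start from a pole of large height $x_2$, and step towards the axis $x_1=0$ as long as $|x_1|>1$. Each step decreases $|x_1|$ by at least $\frac34$ and the height by at most $1/4A$. So we remain in the sector and lose at most one third of the height. We arrive at a pole with $|x_1|\le1$ and large height. This is impossible, since by Proposition \ref{RAY} all limit functions along the axis are constant.

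Hence the sector contains finitely many poles, and all limit functions on smaller sectors are constant. Connectedness shows that the constant is always the same.
\end{proof}

\section{Solutions of minimal and maximal growth}

\subsection{The dichotomy}\label{DICH}
We use the Phragm\'en--Lindel\"of Principle in the following form. Let $F$ be entire of order at most four, and let $\log|F|\le Ar^2+O(1)$, $A>0$, on the edges of a sector $|\theta-\theta_0|\le\frac\pi{16}$. Then $\log|F|\le2Ar^2+O(1)$ in the sector, as is seen by considering $F(z)\exp(-2Ae^{-2i\theta_0}z^2)$.

\begin{theo}\label{MAIN}
Every solution to (\ref{sys}) satisfies one of the following:
\begin{itemize}
\item[(i)] $k\in\{1,2,3,4\}$ and $T(r,p)\sim T(r,q)\sim k\kappa r^4$;
\item[(ii)] $k=0$ and $T(r,p)+T(r,q)=O(r^2)$.
\end{itemize}
\end{theo}

\begin{proof}
Case (i) is contained in Theorem \ref{COUNT}. If $k=0$, the continuous function $\cc$ is a constant $c_0\in\{0,\frac13\}$. By Proposition \ref{RAY}, $F=g\exp(-c_0z^4/4)$ satisfies $\log|F|=O(r^2)$ on the sixteen rays $\theta=(2\nu+1)\frac\pi{16}$. Hence $\log M(r,F)=O(r^2)$. Jensen's formula gives $n(r,\Lambda)=O(r^2)$, and (c) completes the proof.
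\end{proof}

{\sc Remark.} Case (ii) is described in \cite[Theorems 6, 11, 12, 14 and Section 7.1]{St}. If $c_0=0$, the solution is rational. A transcendental solution in case (ii) is taken by a B\"acklund transformation to one with $p+q=z$, which solves a Riccati equation. It satisfies
\begin{equation}\label{strings}
n(r,\Lambda^\varrho)=\frac{\sqrt3}{4\pi}\n^\varrho r^2+o(r^2)
\end{equation}
with integers $\n^\varrho\ge0$, not all zero, and $\Lambda^\varrho$ is finite if $\n^\varrho=0$. By Theorem \ref{MAIN}, this classification holds as soon as $\liminf_{r\to\infty}T(r,p)/r^4<\kappa$.

\subsection{All cases occur}
In the next proof we use two further results from \cite[Theorems 7--10]{St}. First, $H(z)\to0$ on the bisector of a truncated $\Sigma_\nu$. Secondly, given $(\alpha,\beta)$, a stationary point and two adjacent quadrants of the same kind, there is at most one solution for which both quadrants are truncated with that limit.

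\begin{theo}\label{ALL}
For every $(\alpha,\beta)$ we have $k=4$ for almost all initial values $(p(0),q(0))\in\C^2$. Each of the values $k=0,1,2,3$ is taken by a transcendental solution, for suitable parameters.
\end{theo}

\begin{proof}
\emph{The value $4$.} If $k<4$, then $(u,v)$ tends to a stationary point along one of the eight bisectors of the quadrants, and (\ref{saddle}) holds there. Fix the ray, the point and a large integer $\sigma_0$. Consider two solutions which stay $\varepsilon$-close to the point for $\sigma\ge\sigma_0$. The differences $X_1,X_2$ of their coordinates satisfy
$$(|X_2|^2-|X_1|^2)'\ge\Re\mu\,(|X_1|^2+|X_2|^2).$$
As they are bounded, $|X_2|\le|X_1|$ at $\sigma_0$. So the values at $\sigma_0$ of all such solutions lie on a Lipschitz graph, which is a null set in $\C^2$. The values at $z=0$, where finite, depend holomorphically on the values at $\sigma_0$, and there are countably many cases. This proves the first assertion.

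\smallskip\emph{The value $0$} is taken by the transcendental Riccati solutions \cite[Theorem 12]{St}.

\smallskip For the other values we perturb the zero solution for $\alpha=\beta=0$. For small $(\alpha,\beta,p_0)$, the equations
$$p(z)=p_0e^{-z^2/2}-\int_0^ze^{(s^2-z^2)/2}(q^2+\alpha)\,ds,\qquad q(z)=-\int_z^\infty e^{(z^2-s^2)/2}(p^2+\beta)\,ds$$
define a contraction on a small ball of bounded continuous functions on $[0,\infty)$. The fixed point solves (\ref{sys}) and has $\cc(0)=0$, so that $\Sigma_0$ is truncated. The value $q(0)=h(\alpha,\beta,p_0)$ is holomorphic in its arguments, and is real when they are real. For $|\alpha|,|\beta|\le\epsilon^2$ and $|p_0|\le\epsilon$ we have $p=p_0e^{-z^2/2}+O(\epsilon^2)$, whence
\begin{equation}\label{h}
h=-\sqrt{\pi/2}\,\beta-\sqrt{\pi/6}\,p_0^2+O(\epsilon^3).
\end{equation}
For $0<|\alpha|<1$ these solutions have $k\ne0$. Otherwise $\cc\equiv0$, and $p$ would be rational with $zp\to-\alpha$. Then $-\alpha$ would be the sum of the residues of $p$, which lies in $\Z[e^{2\pi i/3}]$.

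\smallskip\emph{The value $2$.} For small $\alpha\ne0$, solve $h(\alpha,\beta,0)=0$ for $\beta$. The solution with $p(0)=q(0)=0$ is odd, so $\Sigma_0$ and $\Sigma_2$ are truncated. No $Q_\nu$ is truncated, and $\Sigma_1$ is truncated if and only if $\Sigma_3$ is. As $k\ne0$, we get $k=2$.

\smallskip\emph{The value $1$.} Along with $(p,q)$, the pair $(-p(-z),-q(-z))$ solves (\ref{sys}), and $(-iq(iz),-ip(iz))$ solves it with parameters $(-\beta,-\alpha)$. So $\Sigma_0$, $\Sigma_2$ and $\Sigma_1$ are truncated if the initial values satisfy
$$q_0=h(\alpha,\beta,p_0),\quad -q_0=h(\alpha,\beta,-p_0),\quad -ip_0=h(-\beta,-\alpha,-iq_0).$$
By (\ref{h}) and the Implicit Function Theorem, these equations can be solved for $(\beta,p_0,q_0)$ when $\alpha$ is small. For $\alpha\ne0$ we get $k=1$.

\smallskip\emph{The value $3$.} Let $\alpha=\beta=-a$ with $a>0$ small. For $p_0=\sqrt a$, (\ref{h}) gives $0<q(0)<\sqrt{3a}$. Hence
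\begin{equation}\label{trap}
p>0,\quad q>0,\quad H<-\ts\frac23a^{3/2}
\end{equation}
hold at $z=0$, and the same is true for all $p_0$ in a real interval about $\sqrt a$. We claim that $\Sigma_0$ is the only truncated quadrant for all but at most two of these real solutions.

The inequalities (\ref{trap}) persist on the negative axis. Indeed, $H'=pq>0$ as long as they hold. If one of $p,q$ vanishes and the other is non-negative, then $H\ge-\frac23a^{3/2}$. Near a real pole, $p$ and $q$ have opposite signs. So (\ref{trap}) cannot fail for a first time, and therefore $\Sigma_2$ is not truncated.

The quadrants $Q_0$ and $Q_3$ overlap $\Sigma_0$. By reflection, $\Sigma_1$ and $\Sigma_3$ are truncated simultaneously, and this happens for at most one solution.

Finally let $Q_1$, and hence also $Q_2$, be truncated. The two limits $(u_*,v_*)$ are complex conjugate, so $D_*=-a(u_*+v_*)$ is the same for both. By Proposition \ref{RAY},
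$$F=g\exp(-z^4/12-D_*z^2/2)$$
satisfies $\log|F|=o(r^2)$ on every ray in $Q_1\cup Q_2$. By Section \ref{DICH}, $\log^+|F|=o(r^2)$ on $|\theta-\pi|\le\frac{7\pi}{16}$. Jensen's formula on the disc of radius $r/2$ about $z=re^{17\pi i/16}$ shows that the concentric disc of radius $r/4$ contains $o(r^2)$ poles. This smaller disc contains a segment of the negative axis of length $\asymp r$.

Since $\cc\equiv\frac13$ near $\theta=\pi$, any pole of large modulus in $|\theta-\pi|\le\frac\pi{16}$ would start a sequence of poles $\lambda_{n+1}=\lambda_n+\varpi+o(1)$ in this sector, by (\ref{trig}). Then $\lambda_n\sim n\varpi$, and the smaller disc would contain at least const$\,r^2$ poles. Hence this sector has only finitely many poles. As in Theorem \ref{FREE}, the limits on $Q_1$ and $Q_2$ agree, and so both equal $(-1,-1)$. Again this happens for at most one solution, which proves the claim.
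\end{proof}

\section{Application to fourth Painlev\'e transcendents}

\subsection{Growth}
The poles of $w=p+q-z$ are those of $p$ with residue $\varrho\ne1$. By (c), $T(r,w)=\frac23T(r,p)+O(r^2)$. Since $T(r,y)=T(|b|r,w)+O(1)$ and $|b|^4=\frac43$, Theorem \ref{MAIN} and (\ref{strings}) give:

\begin{theo}\label{PAIN}
Every transcendental solution to (\ref{PIV}) satisfies either
$$T(r,y)\sim\frac{8k}9\,\kappa\,r^4\quad\text{with }k\in\{1,2,3,4\},\qquad\text{or}\qquad T(r,y)\sim\frac{\n}{4\pi}\,r^2$$
with a positive integer $\n$.
\end{theo}

\subsection{The proximity function of zero}
If $\gamma\ne0$, then $\gamma/w=p-q-w'/w$ gives $m(r,1/w)=O(\log r)$. In the remaining case we obtain the leading term for every solution, deficient or not.

\begin{theo}\label{DEF}
Let $\gamma=0$, and let $w$ be a transcendental solution to (\ref{weq}). Let $\ell\le4-k$ be the number of truncated quadrants $Q_\nu$ on which $w=o(|z|)$. Then
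$$m(r,1/w)=\frac{\sqrt3}{4\pi}\,\ell\,r^2+o(r^2).$$
For all parameters and all transcendental $w$, the limit of $m(r,1/w)/T(r,w)$ exists. Thus the Valiron deficiency $\Delta(0,w)$ equals $\delta(0,w)$.
\end{theo}

\begin{proof}
For $\gamma=0$ we have $\frac d{dt}\log w=u-v$, with residue $\varrho+\bar\varrho$ at $\lambda\in\Lambda^\varrho$. Put $\psi=\log|w|-(\varrho+\bar\varrho)\log(|t-\lambda|/\delta)$ on the discs $|t-\lambda|<\delta$, and $\psi=\log|w|$ elsewhere. Then $\psi$ is Lipschitz in $t$, so $\psi=O(r^2)$. The circle $|z|=r$ has length $\asymp r^2$ and meets $O(r^2)$ discs. Hence the mean of $|\psi-\log|w||$ over it is $O(1)$.

Let $\theta\not\equiv0$ mod $\frac\pi2$. If $\cc(\theta)\ne\frac13$, no limit function $\p+\q-1$ of $w/z$ along the ray vanishes identically, since $\p+\q=1$ implies $K=\frac13$. Therefore $\psi=\log r+O(1)$ on the ray. If $\cc(\theta)=\frac13$, the ray lies in a truncated $Q_\nu$, and Theorem \ref{FREE} leaves two possibilities. If the limit is $(-1,-1)$, then $w\sim-3z$. Otherwise $w=o(|z|)$ and $u-v\to\pm i\sqrt3$, so $\psi=\mp\sqrt3\,\Im t+o(r^2)$. Since $\psi\le\log r$ for large $r$, this means
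$$\psi=-\ts\frac{\sqrt3}2r^2|\sin2\theta|+o(r^2).$$
Dominated convergence now gives the formula for $m(r,1/w)$.

Thus $m(r,1/w)/r^2$ converges for all parameters. By Theorem \ref{PAIN}, $T(r,w)/r^2$ tends to a positive limit or to infinity. The last assertion follows.
\end{proof}

{\sc Remark.} By \cite[Theorem 15]{St}, $\delta(0,w)>0$ is possible only for $\beta=\alpha+1$ and $\alpha=\frac12(-1\pm(2n+1)\sqrt3\,i)$, $n\ge0$ an integer, and then $\delta(0,w)=1/(2n+1)$. Theorem \ref{DEF} shows that the weaker hypothesis $\Delta(0,w)>0$ already leads to these solutions.

\subsection{An open problem}
We have no closed expression for $\kappa$, and our method gives no rate for the error terms $o(r^4)$. Is $T(r,p)=k\kappa r^4+O(r^2)$?

\end{document}
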